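# When does convergence of stationary distributions imply convergence uniformly in time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Markov kernels $P_n$ converge to an ergodic kernel $P$, and let their stationary laws converge too. Glynn and Zheng proved that the time-$m$ marginals then converge uniformly in $m$, provided every kernel preserves the class of test functions. We replace this hypothesis by a necessary and sufficient condition at a single point. On a Polish space we determine every possible limit of $P_n^{m_n}$, and hence exactly which Feller kernels $P$ need no extra hypothesis. Finally, we strengthen the conclusion from convergence of marginals to a coupling of entire trajectories.

## 1. Previously known results

For a uniformly bounded class $\mathcal F$ of measurable functions, write $\|\nu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\nu f|$.

**Theorem GZ** (Glynn and Zheng [GZ, Theorem 1]). *Let $P_n,P$ have unique stationary laws $\pi_n,\pi$. Suppose that, for every $x$,*
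$$\|P_n(x,\cdot)-P(x,\cdot)\|_{\mathcal F}\to0,\qquad \|P^m(x,\cdot)-\pi\|_{\mathcal F}\to0,\qquad \|\pi_n-\pi\|_{\mathcal F}\to0 .$$
*Suppose also the inclusion property: $P_n\mathcal F\subseteq\mathcal F$ for all $n$, and $P\mathcal F\subseteq\mathcal F$. Then $\sup_m\|P_n^m(x,\cdot)-P^m(x,\cdot)\|_{\mathcal F}\to0$ for every $x$.*

They apply this to total variation, where inclusion is automatic (their Proposition 1). They also apply it to weak convergence, where inclusion says that every kernel is non-expansive (their Proposition 2). One example on $[0,1]$ shows that inclusion cannot simply be deleted.

Related results include the following.

- Sun, Swart and Yu [SSY, Lemma A.9] had obtained a countable-state version in continuous time.
- Norman [N] obtained uniformity in time when both the approximation and the ergodicity are uniform in the starting point.
- Kalashnikov [Ka] obtained continuity estimates through regeneration.
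- Schuh and Souttar [SS] obtain uniform-in-time rates, including pathwise ones. They assume exponential contraction of one process and a uniform-in-time bound on the other.
- Couplings of a chain with its perturbation appear in [KG, JM]. They require uniform or $V$-uniform mixing, and kernels that are close in the corresponding norm.
- For a single asymptotically stable Feller kernel, Kukulski and Wojewódka-Ściążko [KW] showed that equicontinuity of the iterates at one point of the invariant support implies equicontinuity everywhere. Theorem 1(b) below is a quantitative counterpart for sequences of kernels.

The approximation results above give sufficient conditions. Theorems 1 and 2 below give exact ones.

## 2. New results

Let $(S,d)$ be a separable metric space with $d\le1$, and let $\mathcal P(S)$ be its set of Borel probability measures. Put
$$W(\mu,\nu)=\sup\{|\mu f-\nu f|: f\text{ is 1-Lipschitz}\},\qquad \|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|.$$
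The metric $W$ is jointly convex, metrizes weak convergence ($\Rightarrow$), and satisfies $W(\mu,\nu)\le\|\mu-\nu\|\le1$.

Kernels $K_n$ *converge continuously* to $K$ if $K_n(x_n,\cdot)\Rightarrow K(x,\cdot)$ whenever $x_n\to x$. This is the standard condition for convergence over finite horizons [Kr].

Except in Theorem 3(b), $P$ is a Feller kernel with $P^m(x,\cdot)\Rightarrow\pi$ for every $x$. Thus $\pi P=\pi$. Write $S_0=\operatorname{supp}\pi$. An **approximation** of $P$ is a sequence $(P_n,\pi_n)$ such that
$$P_n\to P\text{ continuously},\qquad \pi_nP_n=\pi_n,\qquad \pi_n\Rightarrow\pi .$$
The $P_n$ need not be Feller or ergodic.

For initial laws $\mu_n\Rightarrow\mu$, define the uniform-in-time error and its worst case by
$$D(\mu_\bullet)=\limsup_{n\to\infty}\ \sup_{m\ge0}W(\mu_nP_n^m,\mu P^m),\qquad \Delta=\sup D(\mu_\bullet).$$
The last supremum is over all weakly convergent sequences. The local oscillation at $z$ is
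$$\omega(z)=\limsup_{y,y'\to z,\ n,m\to\infty}W\big(P_n^m(y,\cdot),P_n^m(y',\cdot)\big).$$
Limits as $y\to z$ always allow $y=z$.

**Theorem 1 (exact criterion).** *Every approximation has the following properties.*

*(a) $D(\mu_\bullet)=0$ whenever $(\mu_n)$ is contiguous to $(\pi_n)$, meaning that $\pi_n(A_n)\to0$ implies $\mu_n(A_n)\to0$.*

*(b) For every $z\in S_0$,*
$$\Delta\le\omega(z)\le2\Delta .$$
*So $\Delta=0$ if and only if $\omega(z)=0$ at one point $z\in S_0$.*

*(c) $\Delta=0$ if, for some $z\in S_0$ and some integer $s\ge0$,*
$$\limsup_{y\to z,\ n\to\infty}\|P_n^s(y,\cdot)-\pi_n\|<1 .$$

Non-expansive kernels have $\omega\equiv0$. Section 4 shows that part (b) implies Theorem GZ for every class $\mathcal F$.

For the next theorem, define
$$\mathcal L=\begin{cases}\{\pi\}&\text{if $\pi$ charges an isolated point of $S$},\\[2pt] \bigcap_{k\ge0}\{\mu P^k:\mu\in\mathcal P(S)\}&\text{if it does not, and $S$ is compact},\\[2pt] \mathcal P(S)&\text{if it does not, and $S$ is not compact}.\end{cases}$$

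**Theorem 2 (all diagonal limits).** *Let $S$ be Polish.*

*(a) For every approximation, every weakly convergent $(\mu_n)$ and every $m_n\to\infty$, all weak limit points of $\mu_nP_n^{m_n}$ lie in $\mathcal L$.*

*(b) For every $\nu\in\mathcal L$ and $x_0\in S_0$, there are an approximation and times $m_n\to\infty$ with $P_n^{m_n}(x_0,\cdot)\Rightarrow\nu$. Each $P_n$ can be taken Feller and uniformly ergodic.*

*(c) Every approximation of $P$ has $\Delta=0$ if and only if either $\pi$ charges an isolated point of $S$, or $S$ is compact and $\sup_xW(P^m(x,\cdot),\pi)\to0$.*

Sufficiency in the compact case is essentially Norman's observation. The main new content is (b), which gives necessity.

In particular, on $\mathbb R^p$ **no assumption on the limit kernel alone can replace inclusion**. Even if $P(x,\cdot)=\pi$ for all $x$, every probability measure occurs as a diagonal limit. The counterexample in [GZ] is of a different kind: its kernels do not converge continuously, and its limit $x\mapsto x/2$ on $[0,1]$ satisfies the condition in (c).

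Below, $X^n$ and $X$ denote chains with kernels $P_n$ and $P$ and initial laws $\mu_n$ and $\mu$.

**Theorem 3 (entire trajectories).** *Let $S$ be Polish.*

*(a) Take an approximation and initial laws $\mu_n\Rightarrow\mu$. Suppose that the limit $P$ either preserves the 1-Lipschitz functions, or satisfies $\|P^m(x,\cdot)-\pi\|\to0$ for $\pi$-almost every $x$. Then $D(\mu_\bullet)=0$ if and only if there are couplings of $X^n$ and $X$ with*
$$\sup_{m\ge0}\mathbb E\,d(X^n_m,X_m)\to0 .$$

*(b) Assume only the hypotheses of Theorem GZ for total variation, and let $\mu_n=\mu=\delta_x$. Then there are couplings with*
$$\sup_{m\ge0}\mathbb P(X^n_m\ne X_m)\to0 .$$

Propositions 1 and 2 of [GZ] amount to a separate coupling for each time $m$. On Polish spaces, Theorem 3 gives one coupling for all times under the same hypotheses. It needs no mixing rate, strict contraction, or uniform closeness of the kernels. Like Theorem GZ, our results assert no rate in $n$.

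## 3. Two preliminary facts

We use the extended continuous mapping theorem [B, Theorem 5.5] in the following form. If the $g_n$ are uniformly bounded Borel functions with $g_n(x_n)\to g(x)$ whenever $x_n\to x$, and if $\nu_n\Rightarrow\nu$, then
$$\nu_ng_n\to\nu g. \tag{1}$$

Hence, if $K_n\to K$ continuously and $\nu_n\Rightarrow\nu$, then $\nu_nK_n^t\Rightarrow\nu K^t$ for each fixed $t$. The joint laws of the first $t$ steps also converge: apply the same fact to the kernels $(x_0,\dots,x_j)\mapsto\delta_{(x_0,\dots,x_j)}\otimes K_n(x_j,\cdot)$. All of this holds along subsequences.

In particular, bounded times contribute nothing to $D$. Since $\mu P^m\Rightarrow\pi$, it follows that
$$D(\mu_\bullet)=\limsup_{n,m\to\infty}W(\mu_nP_n^m,\pi). \tag{2}$$

## 4. Proof of Theorem 1

**Part (a).** We prove that for every sequence $(\lambda_n)$ contiguous to $(\pi_n)$, convergent or not,
$$\lambda_nP_n^{m_n}\Rightarrow\pi\quad\text{whenever }m_n\to\infty. \tag{3}$$

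Let $f$ be bounded and continuous, and put $h_{n,m}=|P_n^mf-\pi f|$. Then $h_{n,m+1}\le P_nh_{n,m}$, so $\pi_nh_{n,m}$ is non-increasing in $m$. By (1), for each $t$,
$$\limsup_n\pi_nh_{n,m_n}\le\lim_n\pi_nh_{n,t}=\pi|P^tf-\pi f| .$$
The right side tends to $0$ as $t\to\infty$. Thus $h_{n,m_n}\to0$ in $\pi_n$-probability, and by contiguity also in $\lambda_n$-probability. These functions are uniformly bounded, so $\lambda_nh_{n,m_n}\to0$. This proves (3), and (a) follows from (2).

**A maximum principle.** Put
$$e_{n,m}(y)=W(P_n^m(y,\cdot),\pi),\qquad u(x)=\limsup_{y\to x,\ n,m\to\infty}e_{n,m}(y).$$
We claim that
$$u\le\Delta\ \text{ on }S,\qquad u=\Delta\ \text{ on }S_0. \tag{4}$$

For each $x$ there are $y_n\to x$ and $m_n\to\infty$ with $\limsup_n e_{n,m_n}(y_n)=u(x)$. Applying (2) with $\mu_n=\delta_{y_n}$ gives $u\le\Delta$.

Next define
$$u_k(x)=\sup\{e_{n,m}(y)-k\,d(x,y):\ y\in S,\ n,m\ge k\}.$$
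Each $u_k$ is $k$-Lipschitz with values in $[0,1]$. Only points with $d(x,y)\le1/k$ matter in the supremum, so $u_k\downarrow u$. In particular, $u$ is upper semicontinuous. Integrating against 1-Lipschitz test functions gives, for every law $\lambda$,
$$W(\lambda P_n^m,\pi)\le\lambda u_k\qquad(n,m\ge k). \tag{5}$$

Let $\mu_n\Rightarrow\mu$, and take $\lambda=\mu_nP_n^t$ in (5). By (2), $D(\mu_\bullet)\le\mu P^tu_k$. Let $t\to\infty$ and then $k\to\infty$ to get $\Delta\le\pi u$. Since $u\le\Delta$, the closed set $\{u\ge\Delta\}$ has full $\pi$-measure and therefore contains $S_0$. This proves (4).

**Part (b).** The triangle inequality gives $\omega(z)\le2u(z)=2\Delta$.

For the other bound, let $B$ be an open ball centred at $z$. Then $\liminf_n\pi_n(B)\ge\pi(B)>0$, so the laws $\lambda_n=\pi_n(\cdot\mid B)$ are defined for large $n$ and are contiguous to $\pi_n$. For $y\in B$,
$$e_{n,m}(y)\le\sup_{y'\in B}W\big(P_n^m(y,\cdot),P_n^m(y',\cdot)\big)+W(\lambda_nP_n^m,\pi).$$
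The last term tends to $0$ as $n,m\to\infty$, by (3). Shrinking $B$ gives $\Delta=u(z)\le\omega(z)$.

**Part (c).** By (4), choose $y_n\to z$ and $m_n\to\infty$ with $\limsup_n e_{n,m_n}(y_n)=\Delta$. The hypothesis gives $\alpha\in(0,1)$ such that, for large $n$, there are probability measures $\lambda_n,\lambda_n'$ with
$$P_n^s(y_n,\cdot)=\alpha\lambda_n+(1-\alpha)\lambda_n',\qquad \alpha\lambda_n\le\pi_n .$$
Apply (3) to $\lambda_n$ and (5) to $\lambda_n'$. For each fixed $k$,
$$e_{n,m_n}(y_n)\le o(1)+(1-\alpha)\lambda_n'u_k\le o(1)+(1-\alpha)\Delta+P_n^s(u_k-\Delta)^+(y_n).$$
The last term converges to $P^s(u_k-\Delta)^+(z)$, which tends to $0$ as $k\to\infty$ by (4). Hence $\Delta\le(1-\alpha)\Delta$, and so $\Delta=0$. ∎

**Theorem GZ is a special case.** Assume its hypotheses on an arbitrary measurable space, and fix $x$. Let $M$ be the countable set of laws generated from $\delta_x$, $\pi$ and the $\pi_n$ by the maps $T_n\lambda=\lambda P_n$ and $T\lambda=\lambda P$. Give $M$ the distance $\min(1,\|\lambda-\lambda'\|_{\mathcal F})$, identifying points at distance zero.

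By inclusion, $T_n$ and $T$ are 1-Lipschitz. For any sequence $f_n\in\mathcal F$, bounded convergence gives $\lambda(P_nf_n-Pf_n)\to0$. Hence $T_n\lambda\to T\lambda$, and similarly $T^m\lambda\to\pi$.

So the deterministic kernels $T_n$ on $M$, with stationary laws $\delta_{\pi_n}$, form an approximation of $T$ with $\omega\equiv0$. Theorem 1(b), applied on $M$ from the starting point $\delta_x$, is the conclusion of Theorem GZ.

**Example.** On $\mathbb R^p$, consider an approximation of the form $X_{k+1}=b_n(X_k)+\xi_{n,k}$, with noise that is i.i.d. in $k$. Suppose that $b_n$ converges locally uniformly to a continuous map. Suppose also that the noise laws all dominate a fixed positive multiple of Lebesgue measure on a fixed ball.

For a small ball $B$ about $z\in S_0$, there is then a nonzero measure $\kappa$ with $P_n(y,\cdot)\ge\kappa$ for all $y\in B$ and large $n$. Hence $\pi_n\ge\pi_n(B)\kappa$, and (c) applies with $s=1$. The maps $b_n$ may expand distances and the noise laws may converge only weakly, so Propositions 1 and 2 of [GZ] do not cover this case.

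## 5. Proof of Theorem 2

### Parts (a) and (c)

Suppose $\pi$ charges an isolated point $z$. Then $\|\delta_z-\pi_n\|\to1-\pi\{z\}<1$, so Theorem 1(c) with $s=0$ gives $\Delta=0$. This proves (a) and (c) in this case. Part (b) holds with $P_n=(1-1/n)P+\pi/n$.

From now on, $\pi$ charges no isolated point. If $S$ is not compact, then (a) is trivial and (c) follows from (b).

Let $S$ be compact, and suppose $\mu_nP_n^{m_n}\Rightarrow\nu$ along a subsequence. For fixed $k$, a further subsequence of $\mu_nP_n^{m_n-k}$ converges to some $\nu_k$. Then $\nu=\nu_kP^k$ by (1), which proves (a).

By (a), (b), (2) and compactness, every approximation has $\Delta=0$ exactly when $\mathcal L=\{\pi\}$. The sets $\{\mu P^k:\mu\in\mathcal P(S)\}$ are compact and decreasing. Their intersection is therefore $\{\pi\}$ exactly when $\sup_\mu W(\mu P^k,\pi)\to0$. By convexity this supremum may be restricted to point masses, which gives (c).

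### Part (b)

The idea is to store a clock in tiny displacements of the state. The chain imitates $P$ for most of each clock cycle. Near the end of the cycle it is diverted, with small probability at each step, onto routes that all arrive at $\nu$ at the same time.

Two observations are needed. First, no point of $S_0$ is isolated in $S$, so every ball centred in $S_0$ is infinite. Second, $P(x,S_0)=1$ for all $x\in S_0$. Indeed, $\{x:P(x,S_0)=1\}$ is closed by the Feller property and has full $\pi$-measure.

Fix a sequence $(a_i)$ dense in $S_0$, with repetitions allowed. If $S$ is compact, choose laws $\nu_j$ with $\nu_jP^j=\nu$. If not, choose distinct points $w_1,w_2,\dots$, different from $x_0$, with no convergent subsequence.

In Steps 1–4, $n\ge2$ is fixed and
$$N=n^2,\qquad \eta=n^{-3}.$$
The integer $\ell>2N$ will tend to infinity. In the noncompact case put $y_j=w_{n+j}$ and $Y=\{y_1,\dots,y_N\}$. In the compact case put $Y=\emptyset$.

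**Step 1: clock states.** Choose distinct points $b_{i,k}\notin Y\cup\{x_0\}$, for $1\le i\le\ell$ and $0\le k<\ell$, with $d(b_{i,k},a_i)<1/\ell$. Read $k$ modulo $\ell$, and put
$$\Lambda_k=\{b_{i,k}:i\le\ell\},\quad \Lambda=\bigcup_k\Lambda_k,\quad V=\bigcup_{j=1}^N\Lambda_{\ell-j},\quad O=\{y:d(y,S_0)>1/\ell\}.$$
The set $\Lambda$ is disjoint from $Y\cup O$.

Let $r_\ell(y)=\min_{i\le\ell}d(y,a_i)$. Let $\chi_1(y),\dots,\chi_\ell(y)$ be the continuous probability weights proportional to $(r_\ell(y)+1/\ell-d(y,a_i))^+$. Choose a continuous $\theta:S\to[0,1]$ that equals $1$ off $O$ and vanishes where $d(y,S_0)\ge2/\ell$. Define the Feller kernels
$$J_k(y,\cdot)=\theta(y)\sum_{i\le\ell}\chi_i(y)\delta_{b_{i,k}}+(1-\theta(y))\delta_y .$$
The law $J_k(y,\cdot)$ is carried by $\Lambda_k\cup O$, and by $\Lambda_k$ if $y\in S_0$. We also have:

> **(J)** Any sequence of these kernels with $\ell\to\infty$ converges continuously to the identity, whatever the choices of $n$, $k$ and the $b_{i,k}$.

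Indeed, $J_k$ moves $y$ only if $d(y,S_0)<2/\ell$, and then by at most $r_\ell(y)+2/\ell$. The functions $r_\ell$ are 1-Lipschitz and tend to $0$ on the closed set $S_0$. This gives (J).

**Step 2: the kernel.** Define kernels $A$ and $R$ by
$$A(b_{i,k},\cdot)=P(a_i,\cdot)J_{k+1},\qquad R(b_{i,k},\cdot)=\pi J_{k+1},$$
and by $A(x,\cdot)=P(x,\cdot)J_0$ and $R(x,\cdot)=\pi J_0$ for $x\notin\Lambda$. By (J) and (1), $A\to P$ continuously as $\ell\to\infty$, and $\sup_xW(R(x,\cdot),\pi)\to0$. Put
$$H=(1-\eta)A+\eta R,\qquad H_0=(1-\eta)PJ_0+\eta\,\pi J_0 .$$
The kernel $H$ maps $\Lambda_k$ into $\Lambda_{k+1}$. The kernel $H_0$ is Feller and agrees with $H$ off $\Lambda$.

Define the diversion laws $\gamma_j$ as follows.

- In the compact case, $\gamma_j=\nu_jJ_0$ for $1\le j\le N$.
- In the noncompact case, $\gamma_j=\delta_{y_j}$ for $1\le j\le N$, and $\gamma_0=\nu J_0$.

For $p\in\Lambda\cup Y$, set
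$$G_p=\begin{cases}H(p,\cdot),&p\in\Lambda\setminus V,\\ (1-\frac1n)H(p,\cdot)+\frac1n\gamma_j,&p\in\Lambda_{\ell-j},\ 1\le j\le N,\\ (1-\eta)\gamma_{j-1}+\eta\,\pi J_0,&p=y_j.\end{cases}$$

Around these finitely many points $p$, choose pairwise disjoint open balls of radius less than $1/\ell$ that omit $x_0$. For $p\in\Lambda$, take the ball disjoint from $O$, which is possible because $d(p,S_0)<1/\ell$. Let $\psi_p:S\to[0,1]$ be continuous, zero outside the ball about $p$, and equal to $1$ at $p$. Define
$$Q(x,\cdot)=(1-\ell^{-2})\Big[\sum_p\psi_p(x)G_p+\Big(1-\sum_p\psi_p(x)\Big)H_0(x,\cdot)\Big]+\ell^{-2}\pi J_0 .$$
This kernel is Feller and satisfies Doeblin's condition $Q(x,\cdot)\ge\ell^{-2}\pi J_0$. It is therefore uniformly ergodic, with a unique stationary law $\sigma$.

**Step 3: $\sigma\Rightarrow\pi$ as $\ell\to\infty$.** Every $Q(x,\cdot)$, and hence $\sigma$, is carried by $\Lambda\cup Y\cup O$. On this set the transitions have two properties.

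- From $Y\cup O$, the chain can enter $\Lambda$ only through $\Lambda_0$, and it does so with probability at least $\eta$.
- From $\Lambda_k$, it moves to $\Lambda_{k+1}\cup\Lambda_0\cup Y\cup O$. It can leave $\Lambda$ only from $V$.

Thus, for $1\le k<\ell$, the set $\Lambda_k$ is entered only from $\Lambda_{k-1}$. So $\sigma(\Lambda_0)\ge\dots\ge\sigma(\Lambda_{\ell-1})$, and $\sigma(V)\le N/\ell$. Equating the stationary flows into and out of $\Lambda$ gives $\eta\,\sigma(\Lambda^c)\le\sigma(V)$. On $\Lambda\setminus V$, the kernels $Q$ and $H$ differ by at most $\ell^{-2}$. Therefore
$$\|\sigma-\sigma H\|\le\frac N\ell+\frac N{\eta\ell}+\frac1{\ell^2}\longrightarrow0 .$$

In other words, $\sigma=(1-\eta)\sigma A+\eta\,\sigma R+o(1)$ in total variation. Iterating a fixed number $L$ of times gives
$$\sigma=\eta\sum_{j<L}(1-\eta)^j\sigma RA^j+(1-\eta)^L\sigma A^L+o(1).$$
Since $\sigma R\Rightarrow\pi$ and $A\to P$ continuously, $\sigma RA^j\Rightarrow\pi$ for each $j$. Hence $\limsup_\ell W(\sigma,\pi)\le(1-\eta)^L$. Now let $L\to\infty$.

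**Step 4: the law at time $\ell+2$.** We first show that
$$\limsup_{\ell\to\infty}W(\gamma_jQ^j,\nu)\le N\eta=1/n\qquad(1\le j\le N). \tag{6}$$

In the noncompact case, $\|\gamma_jQ-\gamma_{j-1}\|\le\eta+\ell^{-2}$. So $\|\gamma_jQ^j-\gamma_0\|\le N(\eta+\ell^{-2})$, and $\gamma_0\Rightarrow\nu$ by (J).

In the compact case, for $i<N$ the law $\gamma_jQ^i$ is carried by $\Lambda_0\cup\dots\cup\Lambda_i\cup O$. This set misses $V$ because $\ell>2N$. On it, $\|Q(x,\cdot)-A(x,\cdot)\|\le\eta+\ell^{-2}$. Telescoping gives $\|\gamma_jQ^j-\gamma_jA^j\|\le N(\eta+\ell^{-2})$. Since $\gamma_jA^j\Rightarrow\nu_jP^j=\nu$, (6) follows in this case too.

Now start the chain at $x_0$, and realize the branches of probability $\ell^{-2}$ and $1/n$ by independent coins. Until one of these branches is taken, the state at time $k+1$ lies in $\Lambda_k$.

Let $C_j$ be the event that the first such branch is the $1/n$ branch out of $\Lambda_{\ell-j}$, taken at step $\ell-j+2$. The events $C_1,\dots,C_N$ are disjoint. The complement of their union has probability at most $(1-1/n)^N+(\ell+1)\ell^{-2}$.

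Given $C_j$, the state at time $\ell-j+2$ has law $\gamma_j$, so the state at time $\ell+2$ has law $\gamma_jQ^j$. Hence
$$W(Q^{\ell+2}(x_0,\cdot),\nu)\le\max_{1\le j\le N}W(\gamma_jQ^j,\nu)+e^{-n}+\frac{\ell+1}{\ell^2}. \tag{7}$$

**Step 5: letting $n\to\infty$.** By Step 3 and (6), we can choose $\ell=\ell(n)>2n^2$ so that $W(\sigma,\pi)\le1/n$ and the right side of (7) is at most $2/n$. Put $P_n=Q$, $\pi_n=\sigma$ and $m_n=\ell(n)+2$. Then $\pi_n\Rightarrow\pi$ and $P_n^{m_n}(x_0,\cdot)\Rightarrow\nu$.

It remains to check continuous convergence. Let $x_n\to x$. For large $n$ we have $\psi_p(x_n)=0$ for all $p\in Y$, since otherwise a subsequence of $(w_i)$ would converge to $x$. Then $P_n(x_n,\cdot)$ is within total variation $1/n+\eta+\ell^{-2}$ of a mixture of at most two laws of the form $P(x',\cdot)J_k$, with $d(x',x_n)\le2/\ell$. By the Feller property, (J) and (1), these laws converge weakly to $P(x,\cdot)$. ∎

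**Remark.** Contiguity in Theorem 1(a) cannot be weakened to $\mu_n\ll\pi_n$. In the construction, $\mu_n=\pi J_0$ satisfies $\mu_n\le\ell(n)^2\pi_n$ and $\mu_n\Rightarrow\pi$. It is carried by $\Lambda_0$, so the argument for (7) gives $\mu_nP_n^{m_n-1}\Rightarrow\nu$.

## 6. Proof of Theorem 3

In (a), the existence of the couplings clearly implies $D(\mu_\bullet)=0$. We prove the converse together with (b). Both chains will be compared with one sequence of independent stationary blocks, a device from Ornstein's theory of the $\bar d$-distance [O].

Write $P_\infty=P$ and $\mu_\infty=\mu$. Let $c=d$ in (a), and $c(x,y)=\mathbf 1\{x\ne y\}$ in (b). For two laws on a finite power of $S$, let $\mathsf T$ be the infimum of $\mathbb E\max_ic(Y_i,Z_i)$ over their couplings. In (a), $\mathsf T$ metrizes weak convergence. In (b), it is the total variation distance.

We use two facts.

**(F1)** For fixed $t$, the law of $(X^n_0,\dots,X^n_t)$ converges in $\mathsf T$ to that of $(X_0,\dots,X_t)$. In (a), this was shown in Section 3. In (b), from any starting point $x$ the distance is at most
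$$\sum_{j<t}\int P^j(x,dy)\,\|P_n(y,\cdot)-P(y,\cdot)\|,$$
which tends to $0$ by bounded convergence.

**(F2)** As $n,k\to\infty$, with $n=\infty$ allowed, $\mu_nP_n^k\to\pi$. In (a), the convergence is weak and follows from (2). In (b), it is in total variation and follows from Theorem GZ.

**Step 1: one block.** Fix $\varepsilon\in(0,1)$. Put $v_s(x)=W(P^s(x,\cdot),\pi)$ in the Lipschitz case of (a), and $v_s(x)=\|P^s(x,\cdot)-\pi\|$ in the other cases. Choose $s\ge1$ with $\pi v_s<\varepsilon$, and then an integer $L>s/\varepsilon$.

Let $\Gamma_n(x)$ be the law of steps $1,\dots,L$ of the $P_n$-chain started at $x$. Let $\Gamma=\int\Gamma_\infty(x)\,\pi(dx)$. Define
$$g_n(x)=\inf\ \max_{s\le i\le L}\mathbb E\,c(Y_i,Z_i),$$
where the infimum is over couplings of $Y\sim\Gamma_n(x)$ and $Z\sim\Gamma$.

We claim that $g_\infty\le v_s$. Couple $Y_s$ and $Z_s$ optimally for the distance defining $v_s$, and fill in the earlier coordinates from their conditional laws. In the total variation cases, let the two chains move together afterwards whenever they agree. In the Lipschitz case, $W(P(y,\cdot),P(z,\cdot))\le d(y,z)$. Kantorovich duality and a measurable choice of optimal couplings [V, Theorem 5.10 and Corollary 5.22] then let us continue with $\mathbb E\,d(Y_i,Z_i)$ non-increasing for $i\ge s$. This proves the claim.

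Gluing couplings gives
$$|g_n(x)-g_{n'}(x')|\le\mathsf T(\Gamma_n(x),\Gamma_{n'}(x')).$$
In (a), put $h_n=g_n$. This is a continuous function of $\Gamma_n(x)$, so it is Borel. Moreover, $h_\infty$ is continuous and $h_n(x_n)\to h_\infty(x)$ whenever $x_n\to x$. In (b), put $h_n(x)=v_s(x)+\|\Gamma_n(x)-\Gamma_\infty(x)\|$. This is Borel and tends pointwise to $v_s$.

In both cases $g_n\le h_n\le2$ and $\pi h_\infty<\varepsilon$. Combine (F2) with (1) in case (a), and with bounded convergence in case (b). We obtain $n_0$ such that
$$\mu_nP_n^kh_n<\varepsilon\qquad(k\ge n_0,\ \ n_0\le n\le\infty). \tag{8}$$

**Step 2: conditional block couplings.** Fix $n$ and $k$ as in (8). Consider the pairs $(x,\kappa)$ for which $\kappa$ is a coupling of $\Gamma_n(x)$ and $\Gamma$ satisfying
$$\max_{s\le i\le L}\int c(y_i,z_i)\,d\kappa\le h_n(x)+\varepsilon .$$
These pairs form a Borel set with nonempty section over every $x$. The Jankov–von Neumann theorem [Ke, Theorem 18.1] provides a universally measurable selection $x\mapsto\kappa_x$ from any such set.

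Draw $U\sim\mu_nP_n^k$ and then $(Y,Z)\sim\kappa_U$. Then $Z$ has law $\Gamma$ and is independent of $U$. By (8),
$$\mathbb E\,c(Y_i,Z_i)\le2\varepsilon\qquad(s\le i\le L). \tag{9}$$
Let $M_{n,k}(x,z;\cdot)$ be a regular conditional law of $Y$ given $(U,Z)=(x,z)$. By independence,
$$\int\Gamma(dz)\,M_{n,k}(x,z;\cdot)=\Gamma_n(x)\quad\text{for $\mu_nP_n^k$-almost every }x. \tag{10}$$

**Step 3: concatenation.** Fix $t\in\{n_0,\dots,n_0+L-1\}$. By (F1), for all large $n$ we can couple $X^n$ and $X$ up to time $t$ with $\mathbb E\max_{m\le t}c(X^n_m,X_m)\le\varepsilon$.

For $k=t,t+L,t+2L,\dots$ in turn, draw a block $Z\sim\Gamma$ independently of everything so far. Then draw the next $L$ states of the two chains, conditionally independently, from
$$M_{n,k}(X^n_k,Z;\cdot)\qquad\text{and}\qquad M_{\infty,k}(X_k,Z;\cdot).$$
By (10) and induction, each chain has its correct law. By (9) and the triangle inequality through $Z_i$,
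$$\mathbb E\,c(X^n_{k+i},X_{k+i})\le4\varepsilon\qquad(s\le i\le L).$$
So $\mathbb E\,c(X_m^n,X_m)\le4\varepsilon$ unless $m-t$ is congruent modulo $L$ to one of $1,\dots,s-1$.

**Step 4: a random offset.** Average these $L$ couplings over $t$. The result is again a coupling of $X^n$ and $X$. Each time $m$ is exceptional for at most $s-1$ values of $t$. Hence, for all large $n$,
$$\sup_{m\ge0}\mathbb E\,c(X^n_m,X_m)\le4\varepsilon+s/L\le5\varepsilon .$$
Since $\varepsilon$ was arbitrary, the infimum of the left side over all couplings tends to $0$. ∎

## References

- **[B]** P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
- **[GZ]** P. W. Glynn and Z. Zheng, *Approximation of Markov chain expectations and the key role of stationary distribution convergence*, arXiv preprint, May 2025.
- **[JM]** J. E. Johndrow and J. C. Mattingly, *Coupling and decoupling to bound an approximating Markov chain*, arXiv:1706.02040.
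- **[Ka]** V. V. Kalashnikov, Regeneration and general Markov chains, *J. Appl. Math. Stochastic Anal.* 7 (1994), 357–371.
- **[Ke]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[KG]** M. V. Kartashov and V. V. Golomozyĭ, Maximal coupling procedure and stability of discrete Markov chains I, *Theory Probab. Math. Statist.* 86 (2013), 93–104.
- **[Kr]** A. F. Karr, Weak convergence of a sequence of Markov chains, *Z. Wahrsch. Verw. Gebiete* 33 (1975), 41–48.
- **[KW]** R. Kukulski and H. Wojewódka-Ściążko, *The e-property of asymptotically stable Markov–Feller operators*, arXiv:2001.05785.
- **[N]** M. F. Norman, Ergodicity of diffusion and temporal uniformity of diffusion approximation, *J. Appl. Probab.* 14 (1977), 399–404.
- **[O]** D. S. Ornstein, *Ergodic Theory, Randomness, and Dynamical Systems*, Yale University Press, 1974.
- **[SS]** K. Schuh and I. Souttar, *Conditions for uniform in time convergence: applications to averaging, numerical discretisations and mean-field systems*, arXiv:2412.05239.
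- **[SSY]** R. Sun, J. M. Swart and J. Yu, *An invariance principle for biased voter model interfaces*, arXiv:1908.02944.
- **[V]** C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
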